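# The critical mass curve for boundedness in a fully parabolic two-species and two-stimuli chemotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully parabolic two-species and two-stimuli chemotaxis system in a smooth bounded planar domain. No Lyapunov functional is known for it, and boundedness has required smallness conditions on the masses. We prove boundedness for all masses below the critical curve of the parabolic-elliptic system if the signals relax fast, with a threshold that does not deteriorate near the curve. The same masses give boundedness if one signal relaxes slowly. For arbitrary relaxation times, we show that one mass below the asymptote of the curve prevents blow-up, however large the other mass is. The proofs rest on Liouville theorems for ancient solutions.

## 1. Introduction and statement of main results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $\chi_i,\tau_i>0$. We consider

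$$
\begin{cases}
u_t=\nabla\cdot(\nabla u-\chi_1u\nabla v),\qquad \tau_1v_t=\Delta v-v+w,\\
w_t=\nabla\cdot(\nabla w-\chi_2w\nabla z),\qquad \tau_2z_t=\Delta z-z+u,
\end{cases}\tag{1.1}
$$

with homogeneous Neumann conditions. The initial data are nonnegative, with $u_0,w_0\in C(\bar\Omega)\setminus\{0\}$ and $v_0,z_0\in W^{1,\infty}(\Omega)$. Each species follows the signal secreted by the other, as macrophages and tumor cells do. Put $m_1=\int_\Omega u_0$, $m_2=\int_\Omega w_0$ and $\tau=\tau_1+\tau_2$. Let $\pi^*=8\pi$ for radial data in a disc, and $\pi^*=4\pi$ otherwise. We say that the masses are *below the critical curve* if

$$\frac1{m_1\chi_2}+\frac1{m_2\chi_1}>\frac2{\pi^*}.\tag{1.2}$$

**When $\tau_1=\tau_2=0$**, the study of (1.1) began with Tao and Winkler [13]. For $\pi^*=4\pi$, blow-up above the curve was found in [17], and boundedness below it was proved in [18].

**When $\tau_1,\tau_2>0$**, Li and Wang [8] obtained boundedness for two small masses. Lin and Xiang [10] obtained it when $m_1m_2\chi_1\chi_2$ is below a domain-dependent constant. They conjectured blow-up above the same curve and asked for the curve separating boundedness from blow-up. The obstacle is that the derivative of the free energy contains the term $-\tau\chi_1\chi_2\int v_tz_t$, which has no sign. We know of no earlier answer to either of the following questions.

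- **(Q1)** Does (1.2) imply boundedness?
- **(Q2)** Can a fixed bound on one mass prevent blow-up, whatever the other mass?

Let $Q$ be the ground state of $\Delta Q-Q+Q^3=0$ in $\mathbb R^2$, and put $q_*=\|Q\|_2^2/4\pi\approx0.931$.

**Theorem 1.1.** *Assume one of the following.*

- **(B1) [Fast signals]** *(1.2) holds, $m_1\chi_2,m_2\chi_1\le K$, and $\tau\le\tau_*(K)$. Here $\tau_*(K)>0$ depends only on $K$.*
- **(B2) [One slow signal]** *(1.2) holds and $\tau\ge\tau^*$. Here $\tau^*<\infty$ depends only on $m_1\chi_2$ and $m_2\chi_1$.*
- **(B3) [One small mass]** *$\min\{m_1\chi_2,m_2\chi_1\}<\pi^*/2$.*
- **(B4) [Product of masses]** *$m_1m_2\chi_1\chi_2<(q_*\pi^*)^2$.*

*Then the classical solution of (1.1) is global, and*

$$\sup_{t>0}\big(\|u\|_\infty+\|w\|_\infty+\|v\|_{W^{1,\infty}}+\|z\|_{W^{1,\infty}}\big)<\infty .$$

*Moreover, $\limsup_{t\to\infty}(\|u\|_\infty+\|w\|_\infty)$ has a bound depending only on $\Omega,\chi_i,\tau_i,m_i$.*

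**Remark 1.2.**

- **(P1)** The number $\tau_*$ is independent of the distance to the curve. Thus (B1) reaches the curve itself at fixed positive relaxation times. For radial data in a disc, (1.2) and the explicit condition $\tau\sqrt{m_1m_2\chi_1\chi_2}<8\pi$ suffice (Remark 5.3).
- **(P2)** The lines in (B3) are the asymptotes of the curve. Our Liouville theorem fails at every point of the curve, for all $\tau_i$, so its conditions corresponding to (1.2) and (B3) are optimal. For $\tau_1=\tau_2$ and $m_1\chi_2=m_2\chi_1$, (1.1) contains the Keller–Segel system, which has unbounded solutions just above the critical mass [6]. Hence $q_*$ cannot be replaced by a number larger than $1$.
- **(P3)** We answer (Q2) for all relaxation times. For given masses, we answer (Q1) except when $\tau$ lies in a compact subinterval of $(0,\infty)$. That range remains open for masses not covered by (B3) or (B4). Blow-up above the curve is not studied here.

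Section 2 reduces Theorem 1.1 to a Liouville theorem; for ancient solutions of the parabolic-elliptic Keller–Segel system, see [2]. Section 3 proves (B3) and (B4), using Moser's device of estimating the logarithm of a solution. Section 4 proves a stability estimate for stationary solutions, and Section 5 uses it to control the work done by the signal lag, which gives (B1). Small relaxation times were exploited for a different model in [4]. Section 6 proves (B2) through a comparison principle in Fourier space, adapted from the correlation inequalities of Ginibre [5] and Messager, Miracle-Solé and Pfister [11].

## 2. Preliminaries and reduction to a Liouville theorem

Replacing $(u,v,w,z)$ by $(\chi_2u,\chi_1v,\chi_1w,\chi_2z)$, we assume $\chi_1=\chi_2=1$. By [10, Lemmas 2.1 and 2.2], there is a unique maximal classical solution, and it conserves both masses. If

$$N(t)=\|u(t)\|_\infty+\|w(t)\|_\infty$$

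stays bounded, the solution is global and $v,z$ are bounded in $W^{1,\infty}$.

Let $\Gamma_s$ be the heat kernel of $\mathbb R^2$. For $\sigma\ge0$ define

$$\mathcal B_\sigma f(t)=\int_0^\infty\nabla\Gamma_s*f(t-\sigma s)\,ds,\qquad \mathcal S_\sigma f(t)=\int_0^\infty e^{-s}\Gamma_s*f(t-\sigma s)\,ds .$$

Then $\mathcal B_0f=-\frac{x}{2\pi|x|^2}*f$ and $(\sigma\partial_t-\Delta+1)\mathcal S_\sigma f=f$. From

$$\|\nabla\Gamma_s*f\|_\infty\le C\min\{s^{-1/2}\|f\|_\infty,\ s^{-3/2}\|f\|_1\}\tag{2.1}$$

and $\|\Delta\Gamma_s\|_2=Cs^{-3/2}$ we get

$$\|\mathcal B_\sigma f\|_\infty^2\le C\sup_t\|f\|_1\,\sup_t\|f\|_\infty,\tag{2.2}$$

$$\|\mathcal B_\sigma f-\nabla\mathcal S_\sigma f\|_\infty+\|\nabla\cdot\mathcal B_\sigma f-\Delta\mathcal S_\sigma f\|_2\le C\sup_t\|f\|_1.\tag{2.3}$$

An *ancient solution* is a pair $u,w\ge0$ of bounded continuous functions on $\mathbb R^2\times(-\infty,0]$, bounded in $L^1(\mathbb R^2)$, solving

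$$u_t=\nabla\cdot(\nabla u-ub_1),\quad w_t=\nabla\cdot(\nabla w-wb_2),\qquad b_1=\mathcal B_{\tau_1}w,\quad b_2=\mathcal B_{\tau_2}u .$$

Its masses $M_1,M_2$ are constant. They are preserved by the scaling $(u,w)\mapsto R^2(u,w)(Rx,R^2t)$, which maps ancient solutions to ancient solutions.

By (2.1) and the usual bootstrap in Duhamel's formula, all spatial derivatives of $u,w$ are bounded in $L^1\cap L^\infty$, and those of $b_i$ in $L^\infty$. These bounds depend only on $\sup N$ and the masses, not on $\tau_i$. Since $|\nabla u(x)|^2\le Cu(x)\sup_{B_1(x)}(u+|D^2u|)$, the integral $\int|\nabla u|^2/u$ is bounded too, and likewise for $w$.

**Theorem 2.1.** *An ancient solution with masses at most $M_1,M_2$ vanishes in each of the following cases:*

- **(L1)** $\frac1{M_1}+\frac1{M_2}>\frac1{4\pi}$, $M_i\le K$ *and* $\tau\le\tau_0(K)$;
- **(L2)** $\frac1{M_1}+\frac1{M_2}>\frac1{4\pi}$ *and* $\tau\ge\tau^0(M_1,M_2)$;
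- **(L3)** $\min\{M_1,M_2\}<4\pi$;
- **(L4)** $M_1M_2<4\|Q\|_2^4$.

**Lemma 2.2.** *Consider solutions of (1.1) on $[0,t_k]$ with masses $m_1,m_2$, with $\inf t_k>0$ and with $\|v_k(0)\|_1+\|z_k(0)\|_1$ bounded. Suppose that $N_k(t_k)\to\infty$ and $N_k\le4N_k(t_k)$ on $[0,t_k]$. Then there is a nonzero ancient solution with masses at most $8\pi m_i/\pi^*$.*

*Proof.* Put $r_k=N_k(t_k)^{-1/2}$ and pick $x_k$ with $(u_k+w_k)(x_k,t_k)\ge r_k^{-2}/2$. Rescale parabolically by $r_k$ around $(x_k,t_k)$. Along a subsequence, the domains converge to a plane or half-plane $H$.

The Neumann semigroup satisfies $\|\nabla e^{s\Delta}f\|_\infty\le C(1+s^{-1/2-1/q})\|f\|_q$ for $q=1,\infty$ [16, Lemma 1.3]. So, on bounded time intervals, the rescaled gradient of $v_k$ is

$$O(r_k)+\int_0^{T_k}e^{-r_k^2s}\,\nabla e^{s\Delta_k}w_k(t-\tau_1s)\,ds,\qquad T_k\to\infty,$$

with integrand bounded by $C\min\{s^{-1/2},s^{-3/2}\}$. The same holds for $z_k$. Hölder estimates up to the boundary [7] give a nonzero locally uniform limit $(u,w)$.

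For fixed $s$, the integrand converges to its counterpart on $H$, by boundary regularity and uniqueness of bounded Neumann solutions of the heat equation on $H$. Dominated convergence lets us pass to the limit in the weak formulation. If $H$ is a half-plane, even reflection gives an ancient solution with doubled masses.

In the radial case $|x_k|/r_k$ is bounded, since otherwise the rotated copies of $B_{r_k}(x_k)$ would carry unbounded mass. Thus $H=\mathbb R^2$, and the limit is radial about some point. ∎

*Proof of Theorem 1.1, given Theorem 2.1.* With $M_i=8\pi m_i/\pi^*$, (B1)–(B4) imply (L1)–(L4), respectively. If $N$ were unbounded, Lemma 2.2 at times where $N$ attains its running maximum would contradict Theorem 2.1.

Next suppose that there are solutions with $A_k=\limsup_{t\to\infty}N_k\to\infty$. Choose $t_k$ so large that $N_k(t_k)\ge A_k/2$, and that $N_k\le2A_k$ and $\|v_k\|_1+\|z_k\|_1\le m_1+m_2+1$ on $[t_k-1,t_k]$. Lemma 2.2 on these intervals gives the same contradiction. ∎

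Except in Section 6, $M_1,M_2$ now denote the actual masses. We use the time average

$$\langle h\rangle=\kappa\int_{-\infty}^0e^{\kappa t}h(t)\,dt,\qquad \kappa=\frac1{1+\tau}.$$

For bounded $h$ it satisfies $\langle h'\rangle=\kappa h(0)-\kappa\langle h\rangle$.

## 3. Boundedness for arbitrary relaxation times

In this section $(u,w)$ is a nonzero ancient solution. Constants depend only on $M_i$ and $\tau_i$.

### 3.1. A common length scale

**Lemma 3.1.** *For a suitable $\epsilon\in(0,\frac12]$, define $\varrho(t)^2=\min_{s\le t}\{N(s)^{-1}+\epsilon(t-s)\}$. Then:*

1. *$N\le2\varrho(t)^{-2}$ and $|b_i|\le C/\varrho(t)$ on $[t-\varrho(t)^2,t]$;*
2. *each of $u(t),w(t)$ has mass at least $c$ in some disc of radius $C\varrho(t)$.*

*Proof.* For $s\le t$ we have $N(s)^{-1}\ge\varrho(s)^2\ge\varrho(t)^2-\epsilon(t-s)$. This gives (1), if we use (2.1) and split the integral for $b_i(s)$ at $\kappa\varrho(s)^2$.

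Let the minimum be attained at $t_0$, and scale so that $N(t_0)=1$. Then $\varrho(s)^2\ge1+\epsilon(s-t_0)$ for $s\le t$, with equality on $[t_0,t]$. In particular $N\le2$ on $I=[t_0-\frac1{2\epsilon},t_0]$.

Suppose that $u\le\epsilon$ on $I$. By (2.1), $|b_2|\le C\sqrt\epsilon$ on the later half of $I$. Duhamel's formula over the time $h=1/(4\sqrt\epsilon)$ gives

$$\tfrac12\le\|w(t_0)\|_\infty\le C/h+C\sqrt{h\epsilon}\le C\epsilon^{1/4},$$

with $C$ independent of $\epsilon$. Fix $\epsilon$ so small that this is false. Then $u(x_1,t_1)\ge\epsilon$ for some $x_1$ and some $t_1\in I$. By (1) and Hölder regularity, $\int_{B_1(x_1)}u(t_1)\ge c$.

We have $t-t_1\le C\varrho(t)^2$ and $\int_{t_1}^t\|b_1\|_\infty\le C\varrho(t)$. Testing with a cutoff of radius $C'\varrho(t)$, with $C'$ large, proves (2) for $u$. The proof for $w$ is the same. ∎

Put $L=\ln^+(1/\varrho)$, $V=\mathcal S_{\tau_1}w$ and $\Psi(f)=f-\ln(1+f)$. By Lemma 3.1(1),

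$$V\le C+\int_{\kappa\varrho^2}^\infty\frac{M_2e^{-s}}{4\pi s}\,ds\le\frac{M_2}{2\pi}L+C .$$

Test the equation of $V$ with $V$ and with $-\Delta V$, and use $\kappa\tau_1\le1$. This gives

$$\langle\|\nabla V\|_2^2\rangle\le\frac{M_2^2}{2\pi}\langle L\rangle+C,\qquad \langle\|\Delta V\|_2^2\rangle\le\langle\|w\|_2^2\rangle.\tag{3.1}$$

Let $f\ge0$ be a regular integrable solution of $f_t=\nabla\cdot(\nabla f-fb_1)$. By Young's inequality, (2.3) and $f^2/(1+f)^2\le2\Psi(f)$,

$$\frac d{dt}\int\Psi(f)+\frac12\|\nabla\ln(1+f)\|_2^2\le\frac12\Big\|\frac{fb_1}{1+f}\Big\|_2^2\le\frac12\Big(\|\nabla V\|_2+C\Big(\int\Psi(f)\Big)^{1/2}\Big)^2.\tag{3.2}$$

### 3.2. A criterion for vanishing

**Lemma 3.2.** *If $\langle L\rangle$ is bounded over all nonzero ancient solutions with given $M_i,\tau_i$, then there is no such solution. The same holds with $\langle\|u\|_2^2\rangle$ in place of $\langle L\rangle$.*

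*Proof.* The second claim follows from the first, because $\|u\|_2\ge c/\varrho$ by Lemma 3.1(2).

Suppose that a solution exists. Solve $\phi_t+\Delta\phi+b_1\cdot\nabla\phi=0$ backward from $\phi(0)\in C_c^\infty$, with $0\le\phi(0)\le1$ and $\int u(0)\phi(0)>0$. Since $\int u\phi$ is constant, $\|\phi(t)\|_\infty$ decreases to a limit $S>0$ as $t\to-\infty$.

Rescale the solution by a large $R$ and replace $\phi$ by $\phi(Rx,R^2t)$. Then $|\operatorname{supp}\phi(0)|\le1$, and the constants below are independent of $R$. Choose $t_1\in[-2,-1]$ with $\varrho(t_1)\ge c$.

Let $f$ solve the forward equation from $0\le f(t_1)\in C_c^\infty$ with $\|f(t_1)\|_2\le1$. By (3.1), (3.2), $\Psi(f)\le f^2/2$ and Gronwall's lemma, $\int\Psi(f(0))\le C$. Since $f\le1+4\Psi(f)$,

$$\int f(t_1)\phi(t_1)=\int f(0)\phi(0)\le C .$$

Hence $\|\phi(t_1)\|_2\le C$. So every disc of a fixed large radius contains a set of measure one on which $\phi(t_1)\le S/2$.

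The drift is bounded by $C$ on $[t_1-c^2,t_1]$. The Gaussian lower bound for the fundamental solution [1] therefore yields

$$\|\phi(t_1-c^2)\|_\infty\le\|\phi(t_1)\|_\infty-c',\qquad c'>0 .$$

Both norms tend to $S$ as $R\to\infty$, a contradiction. ∎

### 3.3. Proof of (L3) and (L4)

*Proof of (L3).* By symmetry let $M_2<4\pi$. Since $0\le\int\Psi(u)\le M_1$, (3.1) and (3.2) give, for each $\delta>0$,

$$\langle\|\nabla\ln(1+u)\|_2^2\rangle\le(1+\delta)\frac{M_2^2}{2\pi}\langle L\rangle+C_\delta .$$

By Lemma 3.1, $|\{u\ge c\varrho^{-2}\}|\ge c\varrho^2$. Also $|\{\ln(1+u)>1\}|\le M_1$. For large $L$, symmetrization and the capacity of an annulus give

$$\|\nabla\ln(1+u)\|_2^2\ge\frac{4\pi(2L-C)^2}{2L+C}\ge8\pi L-C' ,$$

and the last bound is trivial for bounded $L$. Since $M_2^2/2\pi<8\pi$, a small $\delta$ gives $\langle L\rangle\le C$. Apply Lemma 3.2. ∎

*Proof of (L4).* Put $h=\sqrt{1+u}-1$, so that $h^2\le u=h^2+2h$. By (2.3),

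$$\frac d{dt}\int(1+u)\ln(1+u)+4\|\nabla h\|_2^2=-\int\Psi(u)\nabla\cdot b_1\le\|u\|_2(\|\Delta V\|_2+C).$$

Weinstein's inequality $\|Q\|_2^2\|h\|_4^4\le2\|\nabla h\|_2^2\|h\|_2^2$ [15] gives

$$4\|\nabla h\|_2^2\ge(1-\delta)\frac{2\|Q\|_2^2}{M_1}\|u\|_2^2-C_\delta .$$

Also $0\le\int(1+u)\ln(1+u)\le\delta\|u\|_2^2+C_\delta$. Averaging and using (3.1), we get for every $\delta>0$

$$\langle\|u\|_2^2\rangle^{1/2}\le(1+\delta)\frac{M_1}{2\|Q\|_2^2}\langle\|w\|_2^2\rangle^{1/2}+C_\delta .$$

Together with the symmetric inequality, this bounds $\langle\|u\|_2^2\rangle$. Apply Lemma 3.2. ∎

## 4. Stability of stationary solutions

Let $X=\{f\in L^2:\nabla f\in L^1\}$, with $\|f\|_X=\|\nabla f\|_1$. The Sobolev and Hardy inequalities give

$$\|f\|_2\le\|f\|_X,\qquad \int\frac{|f(x)|}{|x-y|}\,dx\le\|f\|_X,\qquad \|f\mathcal B_0g\|_1\le\min\{\|f\|_X\|g\|_1,\|f\|_1\|g\|_X\}.\tag{4.1}$$

A *bubble* is a pair of smooth positive integrable functions on $\mathbb R^2$ with $-\Delta\ln U=W$ and $-\Delta\ln W=U$. By Chipot, Shafrir and Wolansky [3] (see also [9, Theorem A]), every bubble is radial about one point, and a bubble with masses $\bar M_1,\bar M_2$ exists exactly when

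$$\frac1{\bar M_1}+\frac1{\bar M_2}=\frac1{4\pi}.\tag{4.2}$$

Radial solutions satisfy $rU'/U=-\frac1{2\pi}\int_{B_r}W$ and the symmetric relation. They are determined by $U(0)$ and $W(0)$. Such a solution is a bubble exactly when both masses exceed $4\pi$ in some disc, which is an open condition.

Hence bubbles form a four-parameter family, given by the two central values and the center. The family is locally smooth and continuous in $L^1$, and $U,W\le C(1+|x|)^{-2-\theta}$ locally uniformly in the parameters, with $0<\theta<1$. Bubbles satisfy $\nabla U=U\mathcal B_0W$ and $\nabla W=W\mathcal B_0U$. They are therefore ancient solutions for all $\tau_i$.

The next lemma is a version in $X$ of the nondegeneracy of bubbles; compare [9]. Fix a bubble centered at $0$ and a radial cutoff $\zeta\ge0$, $\zeta\not\equiv0$, supported in a small disc about $0$. Set

$$\mathcal A(p,q)=(\nabla p-p\mathcal B_0W-U\mathcal B_0q,\ \nabla q-q\mathcal B_0U-W\mathcal B_0p),\qquad \Pi(p,q)=\Big(\int\zeta p,\int\zeta q,\int\zeta x\,p\Big).$$

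**Lemma 4.1.** *If $p,q\in X$ and $\Pi(p,q)=0$, then $\|p\|_X+\|q\|_X\le C\|\mathcal A(p,q)\|_1$.*

*Proof.* Let $F=x/\sqrt{1+|x|^2}$. Since $\int W>4\pi$, we have $\nabla\cdot F+F\cdot\mathcal B_0W\le-1/|x|$ outside some disc $B_{R_0}$. The identity $\int\nabla\cdot(|p|F)=0$ then bounds $\int|p|/(1+|x|)$, and hence

$$\|p\|_X\le C\big(\|\nabla p-p\mathcal B_0W\|_1+\|p\|_{L^1(B_{R_0})}\big).$$

The same holds for $q$. The map $q\mapsto U\mathcal B_0q$ is compact from $X$ to $L^1$, because $\|q\|_X$ controls $\|\mathcal B_0q\|_\infty$ and $\|\nabla\mathcal B_0q\|_2$. So it suffices to show that $\mathcal A(p,q)=0$ and $\Pi(p,q)=0$ imply $p=q=0$.

Write $p=U\mathsf p$ and $q=W\mathsf q$. Then $\nabla\mathsf p=\mathcal B_0q$ and $\nabla\mathsf q=\mathcal B_0p$ are bounded. Thus $|p|+|q|\le C(1+|x|)^{-1-\theta}$, and so $\mathsf p,\mathsf q=o(|x|)$. Moreover $-\Delta\mathsf p=W\mathsf q$ and $-\Delta\mathsf q=U\mathsf p$.

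The radial parts differ from their central values by at most $Cr^2(|\mathsf p(0)|+|\mathsf q(0)|)$ for $r\le1$. For small $\operatorname{supp}\zeta$, the first two conditions in $\Pi=0$ force these values, and hence the radial parts, to vanish.

A real Fourier coefficient of order $l\ge1$ satisfies $\mathsf p_l=G_l(W\mathsf q_l)$ and $\mathsf q_l=G_l(U\mathsf p_l)$, where

$$G_lf(r)=\frac1{2l}\int_0^\infty\Big(\frac{\min\{r,r'\}}{\max\{r,r'\}}\Big)^lf(r')\,r'dr' .$$

The positive functions $\eta_1=-U'/U$ and $\eta_2=-W'/W$ satisfy the same system with $l=1$. Since $G_l\le G_1/l$ and $G_1$ is symmetric,

$$\int U\eta_1|\mathsf p_l|\,rdr\le\frac1l\int W\eta_2|\mathsf q_l|\,rdr\le\frac1{l^2}\int U\eta_1|\mathsf p_l|\,rdr<\infty .$$

So the modes $l\ge2$ vanish. For $l=1$, equality forces $\mathsf q_1$ and $\mathsf p_1$ to have constant sign. Then $\mathsf p_1$ is either zero or nowhere zero, and $\int\zeta xp=0$ gives $\mathsf p_1=\mathsf q_1=0$. ∎

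**Lemma 4.2.** *Let $0\le u,w\in W^{1,1}$ have masses $M_i\in[4\pi,K]$ with $\frac1{M_1}+\frac1{M_2}\ge\frac1{4\pi}$. Put $n=u+w$ and*

$$\lambda^{-1}=\|u\|_X+\|w\|_X,\qquad j=\|\nabla u-u\mathcal B_0w\|_1+\|\nabla w-w\mathcal B_0u\|_1 .$$

*There is $\xi\in\mathbb R^2$ such that, with $\check f(x)=f(2\xi-x)$,*

$$\|u-\check u\|_X+\|w-\check w\|_X\le Cj,\qquad \int_{|x-\xi|>R}n\le C\big((\lambda/R)^\theta+Rj\big)\quad(R>0).\tag{4.3}$$

*Here $C,\theta>0$ depend only on $K$. If the mass inequality is strict, then also $\lambda^{-1}\le C'(M_1,M_2)\,j$.*

*Proof.* Scale so that $\lambda=1$. If $j\ge\delta$, then (4.3) is trivial with $C=C(\delta,K)$. Arguing by contradiction, it suffices to take a sequence with $j_k\to0$ and prove (4.3) with fixed constants along a subsequence.

*Step 1: convergence to a bubble.* By the Hardy–Littlewood–Sobolev inequality, $1-j_k\le C\|n_k\|_{4/3}^2$. Summing over unit squares $E$, we also have

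$$\int n_k^{4/3}\le\sum_E\|n_k\|_{L^1(E)}^{2/3}\|n_k\|_{L^2(E)}^{2/3}\le C\sup_E\|n_k\|_{L^1(E)}^{1/3}\,\|n_k\|_{W^{1,1}} .$$

After translation, $(u_k,w_k)\to(U,W)\ne0$ in $L^{4/3}_{\rm loc}$, with $U,W\in L^1\cap L^2$. The fields $\mathcal B_0u_k$ and $\mathcal B_0w_k$ converge in $L^4_{\rm loc}$. Hence $\nabla U=U\mathcal B_0W$ and $\nabla W=W\mathcal B_0U$.

Each of $U,W$ is thus a constant multiple of the exponential of an $H^2_{\rm loc}$ potential of the other. If one vanished, the other would be constant, hence zero. So $(U,W)$ is a bubble, which we center at $0$. By (4.2) and the mass inequality, no mass is lost, and the convergence holds in $L^1$. The limiting masses satisfy (4.2), which also proves the last assertion of the lemma.

*Step 2: modulation.* The map $\Pi$, restricted to the family of bubbles, has invertible derivative at $(U,W)$. For the central values this is the radial argument in Lemma 4.1. For translations it follows from $\int\zeta x\cdot\nabla U\neq0$, and the mixed terms vanish by parity.

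So there are bubbles $(U_k,W_k)\to(U,W)$, with centers $\xi_k$, such that $p=u_k-U_k$ and $q=w_k-W_k$ satisfy $\Pi(p,q)=0$. The first component of $\mathcal A(p,q)$ equals

$$(\nabla u_k-u_k\mathcal B_0w_k)+p\,\mathcal B_0(w_k-W)+(U_k-U)\mathcal B_0q ,$$

and the second is analogous. By (4.1) and Lemma 4.1, $\|p\|_X+\|q\|_X\le Cj_k$ for large $k$. Since $U_k,W_k$ are even about $\xi_k$, the first estimate in (4.3) follows.

Let $\bar M_i$ be the masses of $(U_k,W_k)$ and put $e_R=R^{-\theta}+Rj_k$. By (4.1), the masses of $u_k,w_k$ in $B_R(\xi_k)$ are at least $\bar M_i-Ce_R$. In particular $M_i\ge\bar M_i-Ce_R$. Since $\sum1/M_i\ge\sum1/\bar M_i$, also $M_i\le\bar M_i+Ce_R$. This proves the second estimate. ∎

Fix a smooth cutoff $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\varphi(x)=x\,\psi(|x|/R)$, define

$$\omega(y,R)^2=\int n(x)\min\{1,|x-y|^2/R^2\}\,dx,\qquad \mathbf m_f(y,R)=\int f(x)\varphi(x-y)\,dx .$$

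**Lemma 4.3.** *In Lemma 4.2 there are $\gamma\in(0,\frac14]$ and $c_0>0$, depending only on $K$, such that*

$$\omega(\xi,R)\le C\big((\lambda/R)^\gamma+(Rj)^{1/2}\big),\qquad |\mathbf m_u(\xi,R)|+|\mathbf m_w(\xi,R)|\le CR^2j .\tag{4.4}$$

*Moreover, at any $(y,R)$ with $\omega\le c_0$,*

$$|\mathbf m_u/M_1-\mathbf m_w/M_2|\le C\omega\,|\mathbf m_u+\mathbf m_w|+CR^2j .\tag{4.5}$$

*Proof.* The first bound is trivial for $R\le\lambda$. For $R>\lambda$, split the integral at the radius $\sqrt{\lambda R}$ and use (4.3).

Let $f\in\{u,w\}$ have mass $M_f$. By (4.1) and (4.3), $\int_{B_{2R}(y)}|f-\check f|\le CRj$. So, with $e=\xi-y$,

$$\mathbf m_f=\frac12\int f(x)\,[\varphi(x-y)-\varphi(x-y-2e)]\,dx+O(R^2j).$$

The bracket is bounded by $C|e|$. It equals $2e$ outside a set of $f$-mass at most $2\omega^2+CRj$. Thus

$$|\mathbf m_f-M_fe|\le C|e|(\omega^2+Rj)+CR^2j .$$

Taking $e=0$ completes (4.4). If $Rj\ge c_0$, then (4.5) is trivial, since $|\mathbf m_f|\le CR$. Otherwise, for small $c_0$, adding the two estimates gives $|e|\le C|\mathbf m_u+\mathbf m_w|+CR^2j\le CR$. Subtracting them, after division by the masses, gives (4.5). ∎

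## 5. Boundedness below the critical curve for fast signals

Let $(u,w)$ be a nonzero ancient solution with $M_i\le K$, $\frac1{M_1}+\frac1{M_2}>\frac1{4\pi}$ and $\tau\le1$. By (L3), $M_i\ge4\pi$. Constants $C,c$ depend only on $K$, while $C'$ may also depend on the masses. Define

$$J_u=ub_1-\nabla u,\qquad J_w=wb_2-\nabla w,\qquad J=J_u+J_w,\qquad \mathcal R_\sigma=\mathcal B_\sigma-\mathcal B_0,$$

$$D=\int\frac{|J_u|^2}u+\int\frac{|J_w|^2}w,\qquad Y^2=\int u|\mathcal R_{\tau_1}w|^2+\int w|\mathcal R_{\tau_2}u|^2,$$

$$g=\sqrt D+Y,\qquad \mu(t)=1+\sup_{0<h\le1}\frac1h\int_{t-h}^tg .$$

These quantities are bounded in time, and $j\le Cg\le C\mu$ for almost every $t$. The Hardy–Littlewood maximal theorem, applied to $e^{\kappa t/2}g$, gives

$$\langle\mu^2\rangle\le C(1+\langle g^2\rangle).\tag{5.1}$$

### 5.1. The lag fields are almost uniform and parallel

A direct estimate of $Y$ loses a logarithm of the concentration scale. The next lemma confines that loss to a single vector.

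**Lemma 5.1.** *For almost every $t$ there is $\mathbf a\in\mathbb R^2$ such that, for $f\in\{u,w\}$ and $0<\sigma\le\tau$,*

$$\Big\|\mathcal R_\sigma f-\frac\sigma\tau M_f\mathbf a\Big\|_{L^2(n\,dx)}\le C\sqrt\tau\,\mu .$$

*Proof.* Let $\lambda,\xi,\mu$ refer to time $t$, and put $\ell=1/(\sqrt\tau\mu)$. Then $\tau\ell^2\le1$. We have $\mathcal R_\sigma f=\int_0^\infty T_s\,ds$, where

$$T_s=\nabla\Gamma_s*(f(t-\sigma s)-f(t))=\int_{t-\sigma s}^tD^2\Gamma_s*J_f(t')\,dt' .$$

*Step 1: extreme scales.* By (2.1), the range $s\ge\ell^2$ contributes at most $C/\ell=C\sqrt\tau\mu$. For $s\le\ell^2$,

$$\|T_s\|_{L^2(n)}\le\|n\|_2^{1/2}\|T_s\|_4\le C\lambda^{-1/2}\tau\mu\,s^{-3/4}.$$

So the range $s\le\min\{\lambda^2,\ell^2\}$ contributes at most $C\tau\mu$. If $\ell\le\lambda$, take $\mathbf a=0$. From now on let $\lambda<\ell$.

*Step 2: intermediate scales.* Write $\omega(R)=\omega(\xi,R)$ at time $t$. For fixed $y$ and $R$, the continuity equation gives $|\partial_t\omega(y,R)|\le Cg/R$. Hence, for $h\le1$,

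$$\bar\omega(R,h):=\sup_{[t-h,t]}\omega(\xi,R)\le\omega(R)+Ch\mu/R .\tag{5.2}$$

Put $P_f(h)=\int_{t-h}^t\int J_f$, so that $|P_f(h)|\le Ch\mu$. With $s=r^2$ we have

$$\Big|D^2\Gamma_s(x-y)+\frac{I}{8\pi s^2}\Big|\le\frac C{s^2}\Big(\min\Big\{1,\frac{|x-\xi|}r\Big\}+\min\Big\{1,\frac{|y-\xi|}r\Big\}\Big).$$

The Cauchy–Schwarz inequality and (5.2) give

$$\Big\|T_s+\frac{P_f(\sigma s)}{8\pi s^2}\Big\|_{L^2(n)}\le\frac{C\tau\mu}s\big(\omega(r)+\tau r\mu\big).$$

By (4.4), the integral of the right side over $\lambda^2<s<\ell^2$ is at most $C\tau^{3/4}\mu$. Define

$$\mathbf a_f=-\frac1{8\pi}\int_{\lambda^2}^{\ell^2}P_f(\tau s)\,\frac{ds}{s^2}.$$

By a change of variables, the same integral with $P_f(\sigma s)$ equals $\frac\sigma\tau\mathbf a_f$, up to an error $C\sigma\ln(\tau/\sigma)\mu\le C\tau\mu$ from the endpoints. It remains to prove

$$|\mathbf a_u/M_1-\mathbf a_w/M_2|\le C\sqrt\tau\mu .\tag{5.3}$$

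*Step 3: the two species move together.* Keep the center $\xi$ fixed, let $R>0$ and $h\le1$, and write $\mathbf m_f(t')$ for $\mathbf m_f(\xi,R)$ at time $t'$. Since $\nabla\varphi=I$ on $B_R$,

$$|P_f(h)-\mathbf m_f(t)+\mathbf m_f(t-h)|\le Ch\mu\,\bar\omega .$$

By (4.4), $|\mathbf m_f(t)|\le CR^2\mu$, and therefore $|\mathbf m_f(t-h)|\le C(R^2+h)\mu$. If $\bar\omega\le c_0$, apply (4.5) at time $t-h$ to get

$$|P_u(h)/M_1-P_w(h)/M_2|\le Ch\mu\,\bar\omega(R,h)+CR^2\big(\mu+g(t-h)\big).$$

If $\bar\omega>c_0$, this inequality is trivial.

Now take $h=\tau r^2$ and $R^2=\sqrt\tau\,r^2(\lambda/r+r/\ell)$, for $\lambda<r<\ell$. By (4.4) and (5.2),

$$\bar\omega\le C\big(\tau^{-\gamma/4}(\lambda/r)^{\gamma/2}+(r\mu)^{1/2}+\tau^{3/4}\mu\sqrt{r\ell}\big).$$

So $\int_\lambda^\ell\bar\omega\,dr/r\le C\tau^{-1/4}$. The left side of (5.3) is thus at most

$$C\tau^{3/4}\mu+C\sqrt\tau\int_\lambda^\ell\Big(\frac\lambda r+\frac r\ell\Big)\big(\mu+g(t-\tau r^2)\big)\frac{dr}r .$$

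On each dyadic interval below $\ell$, $\int g(t-\tau r^2)\,dr/r\le C\mu$. Summation proves (5.3). Take $\mathbf a=\mathbf a_u/M_1$. ∎

### 5.2. Momentum balance

**Lemma 5.2.** *There is $\tau_0(K)>0$ such that $\langle Y^2\rangle\le\frac1{16}\langle D\rangle+C$ whenever $\tau\le\tau_0(K)$.*

*Proof.* The kernel of $\mathcal B_0$ is odd, so $\int u\mathcal B_0w+\int w\mathcal B_0u=0$. Lemma 5.1 gives

$$\int J=\int u\mathcal R_{\tau_1}w+\int w\mathcal R_{\tau_2}u=M_1M_2\mathbf a+O(\sqrt\tau\mu).$$

Applying the lemma again, with $\sigma=\tau$, we obtain

$$\int J\cdot\mathcal R_\tau n=(M_1+M_2)\,\mathbf a\cdot\int J+O(\sqrt\tau\mu^2)\ge c|\mathbf a|^2-C\sqrt\tau\mu^2 .$$

Since $Y\le C|\mathbf a|+C\sqrt\tau\mu$, it follows that

$$Y^2\le C\int J\cdot\mathcal R_\tau n+C\sqrt\tau\mu^2 .\tag{5.4}$$

The first term on the right is the work done on a density by its own lag field, and it is essentially nonpositive on average. Indeed, $\Theta=\mathcal S_\tau n-\mathcal S_0n$ solves $\tau\Theta_t+(1-\Delta)\Theta=-\tau\mathcal S_0n_t$. Hence

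$$\frac12\frac d{dt}\|\Theta\|_{H^1}^2+\frac1\tau\|(1-\Delta)\Theta\|_2^2=-\int J\cdot\nabla\Theta .\tag{5.5}$$

As $\kappa\tau\le1$, averaging gives $\langle\int J\cdot\nabla\Theta\rangle\le0$. By (2.3), $|\mathcal R_\tau n-\nabla\Theta|\le C$. Thus (5.1) and (5.4) yield

$$\langle Y^2\rangle\le C\langle\sqrt D\rangle+C\sqrt\tau\big(1+\langle D\rangle+\langle Y^2\rangle\big),$$

which proves the lemma. ∎

### 5.3. Proof of (L1)

The ordinary entropy may be infinite, so we use a relative one. Put $\varpi=e^{-|x|}*n$ and

$$\mathcal E=\int u\ln\frac u\varpi+\int w\ln\frac w\varpi-\int u\,\mathcal S_0w .$$

We have $|\nabla\varpi|\le\varpi\le C$, and $\varpi\ge c\int_En$ on each unit square $E$. Ladyzhenskaya's inequality for $\sqrt u$ on these squares gives

$$\int\frac{u^2}\varpi\le C\Big(1+\int\frac{|\nabla u|^2}u\Big).$$

Since $u\ln^2(u/\varpi)\le C(\varpi+u^2/\varpi)$, the functional $\mathcal E$ is bounded in time, and spatial cutoffs justify differentiating it.

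*Upper bound.* By (4.1) and the last assertion of Lemma 4.2,

$$\int\frac{|\nabla u|^2}u\le2D+4Y^2+C\lambda^{-2}\le C'g^2 ,$$

and likewise for $w$. Jensen's inequality gives $\mathcal E\le C'\ln(e+g)$.

*Lower bound.* We use a subcritical case of the logarithmic Hardy–Littlewood–Sobolev inequality for systems [12], which has a short proof. Choose $\nu<2$ with $\nu(1/M_1+1/M_2)\ge1/2\pi$. From $ab\le a\ln^+a+e^b$ we get, for $f\in\{u,w\}$ and every $y$,

$$\nu\int f(x)\ln^+\frac1{|x-y|}\,dx\le\int f\ln^+f+C' .$$

Integrate this against the other density divided by its mass, and add the two results. The kernel of $\mathcal S_0$ is at most $\frac1{2\pi}\ln^+\frac1{|x|}+C$, so

$$\int u\,\mathcal S_0w\le\int u\ln^+u+\int w\ln^+w+C' .$$

Also $\int f\ln(f/\varpi)\ge\int f\ln^+f-C$. Hence $\mathcal E\ge-C'$.

*Dissipation.* We have $|\varpi_t|\le e^{-|x|}*|J|$ and $e^{-|x|}*(n/\varpi)\le C$. So the terms of $\mathcal E'$ involving $\varpi_t$ or $\nabla\varpi$ are $O(\sqrt D)$. By (2.3),

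$$\nabla\ln u-\nabla\mathcal S_0w=-J_u/u+\mathcal R_{\tau_1}w+O(1),$$

and similarly for $w$. Therefore

$$\mathcal E'\le-D+\int J_u\cdot\mathcal R_{\tau_1}w+\int J_w\cdot\mathcal R_{\tau_2}u+C\sqrt D\le-D+\sqrt D\,Y+C\sqrt D .\tag{5.6}$$

Average this and use Lemma 5.2. For $\tau\le\tau_0(K)$,

$$\tfrac12\langle D\rangle\le C+\kappa\langle\mathcal E\rangle-\kappa\mathcal E(0)\le C'\langle\ln(e+g)\rangle .$$

With Lemma 5.2 again, $\langle g^2\rangle\le C'$. Finally $\|u\|_2\le\lambda^{-1}\le C'g$, and Lemma 3.2 gives a contradiction. The distance to the curve entered only through $C'$, so it does not affect $\tau_0(K)$. ∎

**Remark 5.3.** For radial ancient solutions, Lemma 5.2 has an explicit substitute, valid for all $\tau$. The radial function $\Theta=\mathcal S_{\tau_1}w-\mathcal S_0w$ satisfies $|\nabla\Theta|\le\|\Delta\Theta\|_2/\sqrt{4\pi}$. The analogue of (5.5) and (2.3) then give

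$$\Big\langle\int u|\mathcal R_{\tau_1}w|^2\Big\rangle^{1/2}\le\frac{\tau_1\sqrt{M_1M_2}}{4\pi}\Big\langle\int\frac{|J_w|^2}w\Big\rangle^{1/2}+C ,$$

and symmetrically. The two cross terms in (5.6) therefore average to at most $\frac{\tau\sqrt{M_1M_2}}{8\pi}\langle D\rangle+C\langle D\rangle^{1/2}$. So the proof above works whenever $\tau\sqrt{M_1M_2}<8\pi$.

## 6. Boundedness below the critical curve for a slow signal

**Lemma 6.1.** *Let $v=v(x)$ have bounded derivatives of all positive orders. Let $f\ge0$ solve $f_t=\nabla\cdot(\nabla f-f\nabla v)$ for $t\le0$, with all spatial derivatives bounded in $L^1$. Then $f=ce^v$ for a constant $c\geq0$.*

*Proof.* Let $\phi_s=\Delta\phi+\nabla v\cdot\nabla\phi$ with $\phi(0)\in C_c^\infty$. Then $\int f_t(t)\phi(0)=\int f(t-s)\phi_s(s)$ for all $s>0$.

The function $\phi_s$ solves the same equation as $\phi$, so $\sup_x\phi_s$ decreases to a limit $S$. Suppose that $S>0$. Apply Harnack's inequality to the difference between $\phi_s$ and an earlier supremum. For every $T$, this gives a point at which $\phi_s\ge S/2$ during a time interval of length $T$. That contradicts the boundedness of $\phi$. The same argument applies to $-\phi$. Hence $\|\phi_s\|_\infty\to0$, and $f_t=0$.

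With $h=fe^{-v}$, the field $e^v\nabla h$ is now integrable and divergence free. Testing with $\arctan h$ times expanding cutoffs gives $\nabla h=0$. ∎

For a function $a$ with $a(-\eta)=\overline{a(\eta)}$, write

$$v_a(x)=(2\pi)^{-2}\int a(\eta)(e^{i\eta\cdot x}-1)\,d\eta .$$

The next lemma is a continuum form of the inequality in [11], proved by Ginibre's duplication of variables [5].

**Lemma 6.2.** *Let $W\ge0$ be radial and integrable, with $\int W>4\pi$ and $0\le\hat W\in L^1$. Put $A=\hat W/|\eta|^2$. If $|a|\le A$ and $e^{v_a}\in L^1$, then*

$$\frac{|\widehat{e^{v_a}}|}{\int e^{v_a}}\le\frac{\widehat{e^{v_A}}}{\int e^{v_A}}\qquad\text{on }\mathbb R^2 .$$

*Proof.* The function $v_A$ is radial and $-\Delta v_A=W$, so $e^{v_A}\in L^1$. Put $p=(x+y)/2$ and $q=(x-y)/2$. For any $\eta$ and $\vartheta$,

$$\cos(\eta\cdot y)+\cos(\eta\cdot x+\vartheta)=2\cos(\eta\cdot p+\tfrac\vartheta2)\cos(\eta\cdot q+\tfrac\vartheta2),$$

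$$\cos(\eta\cdot y)-\cos(\eta\cdot x+\vartheta)=2\sin(\eta\cdot p+\tfrac\vartheta2)\sin(\eta\cdot q+\tfrac\vartheta2).$$

Both are positive semidefinite kernels in $(p,q)$. Since $A\pm|a|\ge0$, so is $A\cos(\eta\cdot y)+|a|\cos(\eta\cdot x+\arg a)$.

Integrate over $|\eta|>\delta$, exponentiate, and let $\delta\to0$. By Schur's product theorem, $e^{v_a(x)+v_A(y)}$ is positive semidefinite. So is its product with the second kernel above. This product is continuous and integrable, and hence

$$\iint[\cos(\eta\cdot y)-\cos(\eta\cdot x+\vartheta)]\,e^{v_a(x)+v_A(y)}\,dx\,dy\ge0 .$$

Optimize in $\vartheta$. ∎

*Proof of (L2).* Suppose that there are nonzero ancient solutions $(u_k,w_k)$ with masses at most $M_1,M_2$ and, by symmetry, $\tau_{1,k}\to\infty$. Scale them so that $\sup_tN_k=1$. The derivative bounds of Section 2 are then uniform in $k$. A *local limit* means a locally uniform subsequential limit of space-time translates.

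*Step 1: local limits are Gibbs states.* We omit the index $k$ here. From

$$b_1(t)=\int_0^{h/\tau_1}\nabla\Gamma_s*w(t-\tau_1s)\,ds+\Gamma_{h/\tau_1}*b_1(t-h)$$

we get $|b_1(t)-b_1(t-h)|\le C\sqrt{h/\tau_1}$. So local limits of $b_1$ are time-independent gradients. By Lemma 6.1, every local limit of $u_k$ has the form $ce^v$, where $\nabla v$ is the corresponding limit of $b_1$.

It follows that $\partial_tu_k\to0$ uniformly. By (2.2), local limits of $b_2$ are also time-independent, whatever $\tau_2$ is. So the local limits of $w_k$ have the same form.

*Step 2: propagation of Fourier bounds.* Choose a bubble $(\bar U,\bar W)$ with masses $\bar M_i>M_i$, and choose $M_i'$ with $\max\{M_i,4\pi\}<M_i'<\bar M_i$.

Suppose that every local limit $w$ satisfies $|\hat w|\le\hat W$, where $W$ is as in Lemma 6.2. Along a sequence of translates, $\hat b_1=i\eta\,a_k$ at time $0$, with

$$a_k=\int_0^\infty e^{-s|\eta|^2}\hat w_k(-\tau_{1,k}s)\,ds,\qquad |\eta|^2|a_k|\le C(1+|\eta|)^{-4}.$$

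Let $|\eta|^2a$ be a weak-* limit of $|\eta|^2a_k$. The limiting drift is then $\nabla v_a$. For $\phi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and each fixed $s$, the hypothesis gives

$$\limsup_k\Big|\int e^{-s|\eta|^2}\hat w_k(-\tau_{1,k}s)\,\phi\,d\eta\Big|\le\int e^{-s|\eta|^2}\hat W|\phi|\,d\eta .$$

Integrating in $s$ yields $|a|\le A=\hat W/|\eta|^2$. By Step 1 and Lemma 6.2, every local limit $u$ satisfies

$$|\hat u|\le\hat U,\qquad U=M_1'e^{v_A}\Big/\int e^{v_A}.$$

Taking $a=A$ in Lemma 6.2 shows that $\hat U\ge0$. Since $U$ is bounded and continuous, $\hat U\in L^1$ and $\|u\|_\infty\le U(0)$. The same step, with mass $M_2'$, leads from $U$ to a new majorant for the local limits $w$.

*Step 3: iteration.* All local limits satisfy $|\hat w|\le\min\{M_2,C|\eta|^{-4}\}$. So we may start from $\hat W_0=M_2'(1+\epsilon|\eta|^2)^{-2}$ with $\epsilon$ small. Step 2 then produces majorants $U_0,W_1,U_1,\dots$

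Write $\bar W_\delta=\delta^{-2}\bar W(\cdot/\delta)$, and similarly $\bar U_\delta$. Since $W_0$ is bounded and $M_2'<\bar M_2$, for small $\delta$ we have $\int_{B_r}W_0\le\int_{B_r}\bar W_\delta$ for all $r$.

If this inequality holds for $W_l$ and some $\delta$, then $U_l/\bar U_\delta$ is radially nondecreasing. As $\bar U$ is radially decreasing,

$$\int_{B_r}U_l\le\frac{M_1'}{\bar M_1}\int_{B_r}\bar U_\delta\le\int_{B_r}\bar U_{\beta\delta},\qquad \beta=(\bar M_1/M_1')^{1/2}>1 .$$

In the same way, $\int_{B_r}W_{l+1}\le\int_{B_r}\bar W_{\beta\delta}$. By induction, $U_l(0)+W_l(0)\le C\beta^{-2l}\to0$. Thus all local limits vanish, which contradicts $\sup_tN_k=1$. ∎

This completes the proofs of Theorems 2.1 and 1.1.
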